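\documentclass[12pt]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Op}{Op}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fB}{\mathfrak B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Corrected Durfee inequality in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

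\tableofcontents

\section{Introduction}

This paper is about the conjecture of Kerner and N\'emethi comparing the Milnor number and the geometric genus of an isolated complete intersection singularity.

In high dimension, we prove the conjecture whenever the codimension exceeds a fixed multiple of the dimension. We also prove it in every codimension when the equations vanish to at least a fixed order. These thresholds are absolute constants, and no homogeneity or non-degeneracy is required.

The conjecture is not settled here in full. Our argument does not cover small dimension. Nor does it cover all singularities which have both an equation of low order and codimension at most a fixed multiple of the dimension.

\subsection{Corrected Durfee inequality}

Let $(X,0)\subset(\mathbb C^N,0)$ be an \textit{isolated complete intersection singularity} (ICIS) of dimension $n\ge 3$ and embedding codimension $r=N-n\ge1$. Thus $X$ is defined by $f_1,\dots,f_r\in\fm^2$. We consider the following invariants:
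\begin{itemize}
\item[(1)] the geometric genus $p_g=\dim R^{n-1}\pi_*\mathcal O_{\widetilde X}=\dim \omega_X/\pi_*\omega_{\widetilde X}$, where $\pi:\widetilde X\to X$ is a resolution;
\item[(2)] the Milnor number $\mu=\mu_0$;
\item[(3)] the Milnor number $\mu_i$ of the section of $X$ by a general linear subspace of codimension $i$ through $0$.
\end{itemize}

Durfee \cite{Du} conjectured that $6p_g\le\mu$ when $n=2$. Kerner and N\'emethi \cite{KN1,KN2} found that this bound, and its analogue $(n+1)!\,p_g\le\mu$, fail for $r\ge2$. They conjectured that for $n\ge3$
$$
C_{n,r}\,p_g\le\mu,\qquad C_{n,r}=\binom{N-1}{n}\frac{N!}{S(N,r)\,r!},
$$
where $S(N,r)$ is the Stirling number of the second kind.

Put $K=10^{25}$. Our main result reads as follows.

\begin{theorem}\label{main}
Let $X$ be an ICIS of dimension $n\ge10^5$ and of any embedding codimension $r\ge1$. If $\mu_1+\mu_2\ge K(\mu_2+\mu_3)$, then
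$$
C_{n,r}\,p_g<\mu .
$$
\end{theorem}

The hypothesis is automatic in two situations.

\begin{theorem}[Corrected Durfee inequality]\label{durfee}
Let $X$ be an ICIS of dimension $n\ge10^5$ and embedding codimension $r$. Assume that $r\ge Kn$, or that $f_1,\dots,f_r\in\fm^{K+1}$. Then $C_{n,r}\,p_g<\mu$.
\end{theorem}

The coefficient $C_{n,r}$ is optimal in both situations, because $\mu/p_g\to C_{n,r}$ for cones over smooth complete intersections of multidegree $(a,\dots,a)$ as $a\to\infty$ \cite{KN2}. The numbers $10^5$ and $K$ are very wasteful. What matters is that they are independent of $n$, $r$ and $X$.

For an arbitrary singularity we obtain the conjectured bound up to a term which involves only the sections of codimension two and three.

\begin{coro}\label{uncond}
Every ICIS of dimension $n\ge10^5$ satisfies
$$
C_{n,r}\,p_g\le\mu+K(\mu_2+\mu_3).
$$
\end{coro}

\subsection{Earlier results}

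For surfaces we refer to Koll\'ar--N\'emethi \cite{KoN} and Enokizono \cite{En}. For hypersurfaces one has $C_{n,1}=(n+1)!$. The weighted homogeneous case is due to Yau and Zhang \cite{YaZ}. The general hypersurface case was treated recently by Du (see the account in \cite[\S1.2]{LYZ}) and, in a sharper form, by Liu, Yau and Zhang \cite{LYZ}. So our results are new only for $r\ge2$.

For $r\ge2$ and $n\ge3$, the published results that we know concern homogeneous singularities \cite{KN2} and certain Newton non-degenerate singularities with large diagrams \cite{KN3}. In both cases $\mu$ and $p_g$ are given by combinatorial formulas.

\subsection{Idea of the proof: cutting a filtration into short pieces}

We reduce modulo a large prime $p$ and pull back $\omega_X/\pi_*\omega_{\widetilde X}$ by the Frobenius map of the ambient space. This multiplies the length by $p^N$, so terms of lower order disappear in the limit. Frobenius pull-back and reduction modulo $p$ were used for a similar purpose by Yuan and Zhang \cite{YZ} in a proof of the slope inequality. For hypersurface singularities, a Frobenius count on the first blow-up and differences of adjoint colengths are used by Du and in \cite{LYZ}. The latter paper also produces sections by differentiating a simple pole. Section \ref{adjoint} is a version of these constructions.

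The pull-back is filtered by the order of pole along $X$. The graded pieces are controlled by the Jacobian module, and summing their lengths gives $C_{n,r}p_g\le\mu+\mu_1$. The problem is to remove $\mu_1$. We do so by dividing sections by a general linear form. For this we must show that few sections drop in pole order when they are restricted to the hyperplane. For $r=1$, operators of order less than $p$ suffice. For $r\ge2$ the order goes up to $r(p-1)$, and the relations $\partial^p=0$ cause drops that have no counterpart in characteristic zero.

Three ingredients deal with this.
\begin{itemize}
\item A Minkowski type \textit{growth theorem} (Theorem \ref{growth}) carries a gain at one pole order to all higher pole orders. So we may work at a small pole order.
\item A drop by $g$ steps is controlled after multiplication by the $3g$-th power of the Jacobian ideal (Lemma \ref{gap}). Such a factor can be taken out of the Jacobian algebra at little cost (Proposition \ref{factor}).
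\item We cut the relevant part of the filtration into about $n/200$ short pieces, and divide by the linear form in each piece separately.
\end{itemize}

\section{Growth of colengths}

In this section $B$ is the complete local ring of a complex ICIS of dimension $h\ge2$, and $y=(y_1,\dots,y_r)$. We write $\len$ for length and $|t|=\sum t_i$.

\subsection{Two lemmas on lengths}

The first lemma rests on the radial argument for the complemented Brunn--Minkowski inequality (cf.\ \cite{MR}).

\begin{lemma}\label{mink}
Let $C$ be a complete Cohen--Macaulay local $\Bbbk$-algebra of dimension $h$ with residue field $\Bbbk$. Let $I$ be an ideal of finite colength and $\fq$ a parameter ideal. Then for $b\ge0$,
$$
\len(C/I\fq^b)^{1/h}\le\len(C/I)^{1/h}+(b+h)\big(\len(C/\fq)/h!\big)^{1/h}.
$$
\end{lemma}

\begin{proof}
Write $\fq=(x_1,\dots,x_h)$. Then $C$ is free over $\Bbbk[[x]]$ of rank $\len(C/\fq)$. Pass to initial submodules. By the triangle inequality in $\ell^h$, it is enough to treat a monomial ideal $I\subset\Bbbk[[x]]$ and $\fq=(x)$.

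The colength of $I$ is the volume of the star-shaped set $\{a\in\mathbb R_{\ge0}^h: x^{\lfloor a\rfloor}\notin I\}$. This volume is $1/h!$ times the mean of the $h$-th power of the radial function over the simplex $|a|=1$. Replacing $I$ by $I\fq^b$ increases the radial function by at most $b+h$. The triangle inequality in $L^h$ concludes the proof.
\end{proof}

The second lemma uses the familiar device of differentiating a general hyperplane, as in the socle lemmas of Strano, Green and Huneke--Ulrich \cite{HU}.

\begin{lemma}\label{pencil}
Let $W_0$ be a finite-dimensional $\Bbbk_0[x_1,x_2]$-module and $W=W_0\otimes_{\Bbbk_0}\Bbbk$. Let $x=x_1+\lambda x_2$, where $\lambda\in\Bbbk$ is transcendental over $\Bbbk_0$. Then
$$
\dim W/x^sW\ge s\dim W/xW-\frac{s^2}{2}\dim W/(x_1,x_2)W .
$$
\end{lemma}

\begin{proof}
We may take $\Bbbk=\Bbbk_0(\lambda)$. Suppose $x^iw=0$. Substitute $\lambda+\tau$ for $\lambda$ and take the coefficient of $\tau^i$. This gives $x_2^iw\in xW$. So the image of $\ker x^i$ in $W/xW$ has dimension at most $i\dim W/(x_1,x_2)W$. Now use $x^iW/x^{i+1}W\cong W/(xW+\ker x^i)$ for $0\le i<s$.
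\end{proof}

\subsection{A path through the cube}

Let $\varphi_r$ be the density of $|t|$ for $t$ uniform in $[0,1]^r$. Let $v$ be a uniform random point of the simplex $\{v\in\mathbb R^r_{\ge0}:|v|=1\}$. The path below is a Knothe--Rosenblatt coupling. The existence of a monotone coupling goes back to Efron \cite{Ef}; we need the convexity estimate as well.

\begin{lemma}\label{path}
There is a random path $t(u)\in[0,1]^r$, $0\le u\le r$, with nondecreasing coordinates, such that $t(u)$ is uniform on the slice $|t|=u$ and
$$
\E\,\Psi\Big(\frac{t(u)-t(u')}{u-u'}\Big)\le\E\,\Psi(v)
$$
for all $u'<u$ and all continuous convex functions $\Psi$ on the simplex.
\end{lemma}

\begin{proof}
The case $r=1$ is trivial. Let $q$ be uniform in $(0,1)$. For $r=2$, take the path with velocity $(q,1-q)$ for $u<1$ and $(1-q,q)$ for $u>1$.

Let $r=m+1\ge3$. Put $\varphi=\varphi_m$, let $\Phi$ be its distribution function, and set
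$$
Y(u)=\Phi^{-1}\big((1-q)\Phi(u)+q\Phi(u-1)\big).
$$
Then $Y(u)$ has the law of $t_2+\dots+t_r$ on the slice. By Brunn's theorem, $\varphi^{1/(m-1)}$ is concave on $[0,m]$. Hence, for $I=\varphi\circ\Phi^{-1}$, both $I^{m/(m-1)}$ and $I$ are concave on $[0,1]$. Therefore
$$
w:=Y'(u)=\frac{c(q)}{I\big((1-q)\Phi(u)+q\Phi(u-1)\big)},\qquad c(q)=(1-q)\varphi(u)+q\varphi(u-1),
$$
lies in $[0,1]$. Since $\E Y(u)=um/r$, we have $\E w=m/r=\E q^{1/m}$.

The function $c^{m/(m-1)}z^{-1/(m-1)}$ is convex in $(c,z)$. So the set of pairs $(q,z)$ with $z>0$ and $w^m\le z$ is convex. It follows that $\Pr[w^m\le z]$ vanishes up to some point and is concave afterwards, with value $1$ at $z=1$. Thus $\Pr[w^m\le z]-z$ changes sign at most once, from negative to positive. As the means agree, $w$ is dominated by $q^{1/m}$ in the convex order. By Jensen's inequality the same holds for $\bar w=(Y(u)-Y(u'))/(u-u')$.

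Take an independent path $t^*$ in $[0,1]^m$ by induction, and put $t(u)=(u-Y(u),t^*(Y(u)))$. If $v^*$ is uniform on the simplex in $\mathbb R^m$, the expectation in the lemma is at most
$$
\E\,\Psi(1-\bar w,\bar wv^*)\le\E\,\Psi(1-q^{1/m},q^{1/m}v^*)=\E\,\Psi(v).
$$
\end{proof}

\subsection{The growth theorem}\label{growthsec}

For a graded $B$-submodule $\cA\subset B[y]$ with finite colength in every degree, define
$$
E(\cA)=\limsup_{m\to\infty}\frac{\len(B[y]_m/\cA_m)}{m^h\binom{m+r-1}{r-1}} .
$$
Order the monomials of each degree lexicographically. For $a\in\mathbb N^r$, let $\ini_a\cA\subset B$ be the ideal of all $b$ such that $\cA_{|a|}$ contains an element $by^a+(\text{lower monomials})$. Then
$$
\len(B[y]_m/\cA_m)=\sum_{|a|=m}\len(B/\ini_a\cA).
$$

We use the following convention on reduction modulo $p$. All our singularities are algebraic, and we use countably many pieces of data: polynomials, colengths, inclusions between modules of finite colength, and one resolution. Any finite part of the data is defined over a finitely generated ring $A\subset\mathbb C$. By generic freeness it is preserved over a dense open subset of $\operatorname{Spec}A$. We fix a sequence of reductions to algebraically closed fields $\Bbbk$ of characteristic $p\to\infty$, such that each piece of data is preserved from some term on. The symbols $o(1)$ and $O(1)$ refer to this sequence, and reduced objects keep their names.

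If $\cA$ is a $B$-subalgebra, we choose finitely many generators of each $\cA_m$. We let $\cA^{(p)}$ be the algebra generated by the reductions of those generators which are available at the given term. In the applications, $\cA$ is defined by a formula, and $\cA^{(p)}$ lies in the algebra defined by the same formula in characteristic $p$.

In characteristic $p$, put $T=B[y]/(y_1^p,\dots,y_r^p)$. For a graded $B$-submodule $U\subset T$ of finite colength and $0\le u<r$, define
$$
\beta_U(u)=p^{-h}\,\E\,\len\big(B/\ini_{\lfloor pt(u)\rfloor}U\big).
$$
The probability that $\lfloor pt(u)\rfloor=a$ depends only on $|a|$. So $\beta_U(u)$ is a weighted mean of the numbers $\len(T_j/U_j)/(p^h\operatorname{rank}T_j)$ for $pu-r<j\le pu$, with weights independent of $U$. Also
$$
\len(T/U)=p^{h+r}\int_0^r\beta_U\varphi_r\,du .
$$

\begin{theorem}\label{growth}
Let $\cA\subset B[y]$ be a graded $B$-subalgebra with finite colength in every degree. Let $0\le u'\le u<r$. Suppose that graded submodules $U',U\subset T$ of finite colength satisfy $U'_j\cA^{(p)}_m\subset U_{j+m}$ for all $j$ and all $m\ge p(u-u')-r$. Then
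$$
\beta_U(u)^{1/h}\le\beta_{U'}(u')^{1/h}+(u-u')E(\cA)^{1/h}+o(1),
$$
uniformly in $u,u',U,U'$. In particular, if $U$ contains the image of $\cA^{(p)}$, then $\beta_U(u)\le E(\cA)u^h+o(1)$.
\end{theorem}

\begin{proof}
We start in characteristic zero. The ideals $I_a=\ini_a\cA$ satisfy $I_aI_b\subset I_{a+b}$. For $t\in\mathbb R^r_{\ge0}$ put
\begin{equation}\label{rho}
\rho(t)=\inf\Big\{\sum c_a\big(e(I_a)/h!\big)^{1/h}:\ t=\sum c_aa,\ c_a\ge0\Big\},
\end{equation}
where the sums are finite and $e$ is the multiplicity. The function $\rho$ is convex and homogeneous. We claim that
\begin{equation}\label{rhomean}
\E\,\rho(v)^h\le E(\cA).
\end{equation}
For rational $t'$, the volume--multiplicity formula (\cite[Theorem 3.8]{LM}, \cite{Cu}) gives
$$
\lim\frac{\len(B/I_{mt'})}{m^h}=\lim\frac{e(I_{mt'})}{h!\,m^h}\ge\rho(t')^h,
$$
along multiples $m$ of the denominator. Suppose $a_m/m\to t$, an interior point of the orthant. Take a rational $t'$ slightly larger than $t$ in every coordinate, and a parameter ideal $\fq$ contained in all $I_a$ with $|a|=1$. Round $m$ up to a multiple $m'$ of the denominator. Then $I_{m't'}\supset I_{a_m}\fq^{|m't'-a_m|}$ for large $m$. Apply Lemma \ref{mink} and let $t'\to t$. We get $\liminf\len(B/I_{a_m})/m^h\ge\rho(t)^h$, and Fatou's lemma proves (\ref{rhomean}).

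Let $\Sigma\subset\mathbb N^r$ be a finite set containing the unit vectors. Define $\rho_\Sigma$ by allowing only $a\in\Sigma$ in (\ref{rho}). Then $\E\rho_\Sigma(v)^h$ decreases to $\E\rho(v)^h$ as $\Sigma$ grows. For $a\in\Sigma$ choose a parameter ideal $\fq_a\subset I_a$ of colength $e(I_a)$, or put $\fq_a=B$ if $I_a=B$.

Now reduce modulo $p$. Given $t'\le t$ in $[0,1)^r$, take a decomposition $p(t-t')=\sum c_aa$ which is optimal for $\rho_\Sigma$. The vector $\sum\max(\lfloor c_a\rfloor-1,0)\,a$ is at most $\lfloor pt\rfloor-\lfloor pt'\rfloor$ in every coordinate, and the difference is bounded. Adding unit vectors, we obtain $\lfloor pt\rfloor-\lfloor pt'\rfloor=\sum m_aa$ with $m_a\in\mathbb N$ and $m_a\le c_a+O(1)$. If $|t|=u$ and $|t'|=u'$, the hypothesis gives
$$
\ini_{\lfloor pt\rfloor}U\supset\ini_{\lfloor pt'\rfloor}U'\cdot\prod\fq_a^{m_a}.
$$
By Lemma \ref{mink},
$$
\len(B/\ini_{\lfloor pt\rfloor}U)^{1/h}\le\len(B/\ini_{\lfloor pt'\rfloor}U')^{1/h}+p\rho_\Sigma(t-t')+O(1).
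$$
Put $t=t(u)$ and $t'=t(u')$, take $L^h$-norms, and apply Lemma \ref{path} to $\rho_\Sigma^h$. Finally enlarge $\Sigma$.
\end{proof}

When $U$ contains the image of $\cA^{(p)}$, the proof also shows that $\len(B/\ini_aU)=O(p^h)$ uniformly in $a$. So normalized sums over a range of degrees $j$ may be replaced by integrals over $u=j/p$, with error $o(1)$.

\section{The Jacobian algebra}

This section takes place in characteristic zero. From now on $n\ge10^5$ and $d=n-1$.

\subsection{Polar multiplicities}

By finite determinacy we may assume that the $f_i$ are polynomials. Fix a resolution $\pi:\widetilde X\to X$ which is an isomorphism off the origin and has $\fm\mathcal O_{\widetilde X}=\mathcal O(-Z)$. Choose general linear coordinates $z_1,\dots,z_N$. Put $\ell=z_1+\lambda z_2$, with $\lambda$ general and transcendental over the field of coefficients of the $f_i$. Set
$$
R_0=\mathbb C[[z]]/(f),\qquad R_1=R_0/(\ell),\qquad R_2=R_0/(z_1,z_2).
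$$

We choose the reductions so that $\lambda$ stays transcendental over the field of coefficients. To do so, let $A_0$ be the ring generated by the coefficients, localize $A$ so that it is flat over $A_0[\lambda]$, and reduce at a minimal prime of $pA$.

The \textit{symbol} of a constant vector field $\partial$ is $\sum_i(\partial f_i)y_i$. Let $\cR\subset R_0[y]$ be the $R_0$-algebra generated by all symbols, and let $\bar\cR$ be its image in $R_1[y]$. For $i=0,1,2$, let $E_i$ be the invariant $E$ of the image of $\cR$ in $R_i[y]$.

The symbols of $N-1$ general constant fields generate a reduction of the Jacobian module $\cR_1$. In particular, the subalgebra $\cR^\circ\subset\bar\cR$ generated by the symbols of the fields killing $\ell$ has $E(\cR^\circ)=E_1$. The Buchsbaum--Rim multiplicity of such a reduction is the colength of its ideal of maximal minors \cite{BR}. By the L\^e--Greuel formula \cite{Lo}, this colength is $\mu_0+\mu_1$. The same applies to the sections, so
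\begin{equation}\label{polar}
e_i:=\mu_i+\mu_{i+1}=\frac{(N-1-i)!}{(r-1)!}\,E_i\qquad(i=0,1,2).
\end{equation}
Put $M_k=\int u^k\varphi_r\,du$. The generating function $((e^x-1)/x)^r$ gives $M_n=n!\,r!\,S(N,r)/N!$. Hence
\begin{equation}\label{const}
C_{n,r}M_nE_0=e_0 .
\end{equation}

\begin{lemma}\label{colon}
For $\kappa\ge0$, the algebra $\bigoplus_m(\cR_m:\ell^{\lfloor\kappa m\rfloor})\subset R_0[y]$ has invariant $E$ at most $E_0-\kappa E_1+\kappa^2E_2/2$. In particular, $E_1^2\le2E_0E_2$.
\end{lemma}

\begin{proof}
For $W=R_0[y]_m/\cR_m$, the colength of $\cR_m:\ell^s$ is $\len W-\len W/\ell^sW$. Apply Lemma \ref{pencil}. For the last assertion take $\kappa=E_1/E_2$.
\end{proof}

\subsection{Twisting by an ideal}

For an $\fm$-primary ideal $I\subset R_1$ and $a\ge0$, put
$$
V_I(a)=E\Big(\bigoplus_mI^{\lceil am\rceil}\bar\cR_m\Big).
$$
We use the following standard properties of mixed Buchsbaum--Rim multiplicities \cite{KR,KT}.
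\begin{itemize}
\item $V_I$ is a polynomial with nonnegative coefficients. It is unchanged when $I$, or the modules $I^b\bar\cR_m$, are replaced by their integral closures.
\item $V'_{II'}(0)=V'_I(0)+V'_{I'}(0)$.
\item $V_I'$ (resp.\ $V_I''$) is the analogous polynomial for the quotient of $R_1$ by one (resp.\ two) general elements of $I$.
\end{itemize}
Lemma \ref{mink}, applied to the initial ideals and a minimal reduction of $I$, gives
\begin{equation}\label{Vmink}
V_I(a)^{1/d}\le E_1^{1/d}+a\big(e(I)/d!\big)^{1/d}.
\end{equation}
If $x\in I$ and $Q\subset R_1[y]_m$ has finite colength, then $I^iQ:x\supset I^{i-1}Q$. Therefore
\begin{equation}\label{steps}
\len\frac{R_1[y]_m}{I^bQ}\le\len\frac{R_1[y]_m}{Q}+\sum_{i=1}^b\len\frac{R_1[y]_m}{I^iQ+xR_1[y]_m}.
\end{equation}

\begin{lemma}\label{order}
If all $f_i\in\fm^\nu$ with $\nu\ge2$, then $e_1\ge\frac{(\nu-1)(N-2)}{n-1}\,e_2$. Moreover, $E(\bigoplus_m\fm^m\cR^\circ_m)\le2^dE_1$.
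\end{lemma}

\begin{proof}
Since $\bar\cR_m\subset\fm^{(\nu-1)m}R_1[y]$, we have $E_1\ge(\nu-1)^de(\fm)/d!$. So (\ref{Vmink}) gives $V_\fm(a)\le E_1(1+a/(\nu-1))^d$. Differentiating at $0$, we find $E_2\le dE_1/(\nu-1)$. By (\ref{polar}) this is the first assertion. The same bound for $\cR^\circ$ at $a=1$ is the second.
\end{proof}

\subsection{Taking out a power of the Jacobian ideal}

Let $\fj$ and $\ff$ be the ideals generated by the minors of size $r$ and $r-1$ of the Jacobian matrix of $f$. We regard them in $R_1$, and $\ff=(1)$ if $r=1$. Let $\fj_0\subset\fj$ be generated by the $r\times r$ minors formed with fields killing $\ell$. Then $\fj_0$ and $\fj$ have the same integral closure. Put
$$
\fd=\fj^2\ff\supset\fj_0^3 .
$$

\begin{lemma}\label{minors}
We have $e(\fj)\le d!\,r^dE_1$ and $V'_\fj(0)-V'_\ff(0)\le(N-2)E_1$.
\end{lemma}

\begin{proof}
Over a discrete valuation ring of the fraction field of $R_1$ which contains $R_1$, the module $\bar\cR_1$ has a triangular basis. The product of its diagonal entries generates $\fj$. So $\ini_{(m,\dots,m)}\bar\cR$ is integral over $\fj^m$. By Minkowski's inequality for multiplicities, the function (\ref{rho}) of $\bar\cR$ satisfies $\rho(1,\dots,1)^d\ge e(\fj)/d!$. Jensen's inequality and (\ref{rhomean}) give $\rho(1,\dots,1)^d\le r^dE_1$. This is the first inequality.

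The second is an equality for $r=1$, so let $r\ge2$. Take a normal modification of $\operatorname{Spec}R_1$, trivial off the origin, on which $\bar\cR_1$ generates a locally free sheaf. At an exceptional prime divisor with uniformizer $\varpi$, this sheaf has a basis $\varpi^{a_1}y'_1,\dots,\varpi^{a_r}y'_r$. Here $a_1\le\dots\le a_r$, and the $y_i'$ form a basis of the linear forms in $y$. At this divisor $\fj=\varpi^{a_r}\ff$. Since $a_r$ is maximal, we may take $y'_r$ to be a general constant linear form $y_0$, the same for all these divisors.

Put $Q=\bar\cR_{m+b}:y_0^b\subset R_1[y]_m$. The local description shows that $\ff^bQ$ is integral over $\fj^b\bar\cR_m$. Also $Q\supset\fj^b\bar\cR_m$, and the colength of $Q$ is at most that of $\bar\cR_{m+b}$. Apply (\ref{steps}) with $I=\ff$, a general $x\in\ff$ and $b=\lceil am\rceil$. We get
$$
V_\fj(a)\le(1+a)^{N-2}E_1+a\big(V'_\ff(0)+O(a)\big).
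$$
Differentiate at $a=0$.
\end{proof}

\begin{prop}\label{factor}
For $0<\alpha\le1/(3rd)$, the graded subalgebra $\cA\subset R_1[y]$ defined by
$$
\cA_m=\sum_{b\ge\alpha m}\fj_0^{3b}\,(\bar\cR_m:\fd^b)
$$
satisfies $E(\cA)\le\big(1+\alpha N+54(rd\alpha)^2\big)E_1$.
\end{prop}

\begin{proof}
The normalization of $\bar\cR$ is finite over $\bar\cR$, so some $\fm^c$ multiplies it into $\bar\cR$. It is cut out of $R_1[y]$ by finitely many valuations. A general $x\in\fd$ has the same value as $\fd$ for each of them. Hence
$$
\fm^c(\bar\cR_m:x^b)\subset\bar\cR_m:\fd^b\qquad\text{for all } m,b .
$$
Put $I=\fj_0^3$, $b=\lceil\alpha m\rceil$ and $Q_m=\bar\cR_m:x^b$. Then $\cA_m\supset I^{b+c}Q_m$.

Take $x$ very general in a general pencil of elements of $\fd$. Lemma \ref{pencil} gives
$$
E\Big(\bigoplus Q_m\Big)\le E_1-\alpha V'_\fd(0)+\frac{\alpha^2}2V''_\fd(0).
$$
Since $Q_m\supset\bar\cR_m$, inequality (\ref{steps}) with a general element of $I$ gives
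$$
E(\cA)\le E\Big(\bigoplus Q_m\Big)+\int_0^\alpha V_I'(a)\,da .
$$

Put $a_0=1/(3rd)$. By (\ref{Vmink}) and Lemma \ref{minors},
$$
V_\fd(a_0)\le V_I(a_0)\le(1+3ra_0)^dE_1\le3E_1 .
$$
The coefficients are nonnegative. So in each of $V_\fd(\alpha)$ and $V_I(\alpha)$, the terms of degree at least two contribute at most $3E_1(\alpha/a_0)^2$. Finally,
$$
V_I'(0)-V'_\fd(0)=V'_\fj(0)-V'_\ff(0)\le NE_1 .
$$
Adding these estimates proves the proposition.
\end{proof}

\section{The Frobenius thickening}

We now work in characteristic $p\gg0$, with $S=\Bbbk[[z]]$.

\subsection{The pole filtration}

Put
$$
P=S/(f_1^p,\dots,f_r^p),\qquad\delta=(f_1\cdots f_r)^{p-1},\qquad P_j=(f)^{r(p-1)-j}P,
$$
with $P_j=P$ for $j\ge r(p-1)$. Identify $y^a$ with $(-1)^{|a|}\prod a_i!\,f_i^{p-1-a_i}$. Since $f$ is a regular sequence, this identifies $\gr P$ with $T=R_0[y]/(y_1^p,\dots,y_r^p)$. A constant vector field maps $P_j$ to $P_{j+1}$, and acts on $T$ as multiplication by its symbol.

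For a submodule $M\subset P$, let $\gr_jM$ be the image of $M\cap P_j$ in $T_j$. A bar denotes the image modulo $\ell$. As $\ell$ is a nonzerodivisor on $T$, we have $\gr\bar P=\bar T$.

Let $\cJ$ be the image of $\cR$ in $T$, and put
$$
F_k=\sum_{|a|\le k}\partial^a(S\delta)\subset P_k .
$$
This is an $S$-submodule with $\gr_jF_k\supset\cJ_j$ for $j\le k$. The next lemma gives an inclusion in the other direction on the hyperplane.

\begin{lemma}\label{gap}
If $3g+r\le p$, then $\fj_0^{3g}\,\gr_j\bar F_{j+g}\subset\fd^g\bar\cJ_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $\theta_1,\dots,\theta_r$ be constant fields killing $\ell$, with symbols $\zeta_1,\dots,\zeta_r$. Put $G=(\theta_if_k)$ and $\Delta=\det G$. We first show that
\begin{equation}\label{onedelta}
\Delta^{3g}\,\gr_j\bar F_{j+g}\subset\fd^g\bar\cJ_j .
\end{equation}
We may assume that $\Delta\ne0$ in the domain $R_1$. Define
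$$
\Op:S[\Delta^{-1}][\zeta]\to P[\Delta^{-1}],\qquad\Op(h\zeta^a)=\theta^a(h\delta).
$$
This map commutes with $\ell$, and it kills the multiples of the $f_i$ and of the $\zeta_i^p$. It induces a filtered map $\bar T[\Delta^{-1}]\to\bar P[\Delta^{-1}]$ which is the identity on graded pieces.

For a constant field $\partial$ with symbol $\xi$, write $\xi=\sum c_i\zeta_i$ with $c_i\in S[\Delta^{-1}]$. The field $\partial-\sum c_i\theta_i$ kills $\delta$. Hence
$$
\partial\circ\Op=\Op\circ(\xi+L),\qquad Lh=\partial h-\sum\theta_i(c_ih),
$$
where $L$ acts on the coefficients of a polynomial in $\zeta$.

Let $\mathfrak c$ be the $S$-module generated by $1$ and all the $c_i$, for all $\partial$. Let $\mathfrak e$ be generated by $1$ and the entries of $G^{-1}$. Let $\Xi_m$ be generated by the products of $m$ symbols. A constant field, acting on coefficients, maps $\mathfrak e$ into $\mathfrak e^2$, maps $\mathfrak c$ into $\mathfrak c\mathfrak e$, and maps $\Xi_m$ into $\mathfrak c\mathfrak e\,\Xi_m$. So $L$ maps $(\mathfrak c^2\mathfrak e)^b\Xi_m$ into $(\mathfrak c^2\mathfrak e)^{b+1}\Xi_m$. By induction,
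$$
F_k\subset\Op\Big(\bigoplus_{b=0}^k(\mathfrak c^2\mathfrak e)^b\,\Xi_{k-b}\Big).
$$
Take $k=j+g$, and suppose that such an element lies in $\bar P_j$ modulo $\ell$. Then the components of degree greater than $j$ vanish in $\bar T[\Delta^{-1}]$, and the class in $\bar T_j$ is the component of degree $j$. By Cramer's rule, $\Delta^3\mathfrak c^2\mathfrak e$ maps into $\fd$. This proves (\ref{onedelta}).

Now regard $\Delta$ as a polynomial in the $r\times(N-1)$ matrix of coefficients of the $\theta_i$. Cayley's $\Omega$-operator for a set of $r$ columns takes $\Delta^m$ to $m(m+1)\cdots(m+r-1)\Delta^{m-1}$ times the corresponding Jacobian minor. These integers are units for $1\le m\le3g$. So the elements $\Delta^{3g}$ span all products of $3g$ such minors, and the lemma follows.
\end{proof}

\subsection{Adjoint ideals}\label{adjoint}

Let $\omega_0=dz/df$ be the usual generator of $\omega_X$. For $j\in\mathbb Z$, put
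$$
\fa_j=\{h\in S:\ h\omega_0\in\pi_*\omega_{\widetilde X}(-jZ)\}\supset(f).
$$
Then $\len S/\fa_0=p_g$ and $\fm\fa_j\subset\fa_{j+1}$. The form $\ell$ has the same order as $Z$ along every exceptional divisor, so $\fa_{j+1}:\ell=\fa_j$. Multiplication by $\ell$ thus embeds $\fa_{j-1}/\fa_j$ in $\fa_j/\fa_{j+1}$. Hence $j\mapsto\len S/\fa_j$ is convex.

\begin{lemma}\label{levels}
There are submodules $\fB_\gamma\subset P$ of finite colength, $\gamma\in\mathbb Z$, and an integer $\gamma_*=(N-1)p/2+O(1)$ such that:
\begin{itemize}
\item[(1)] $\fB_{\gamma+1}=\fB_\gamma:\ell$, $\ \fm\fB_{\gamma+1}\subset\fB_\gamma$, and $\partial\fB_\gamma\subset\fB_{\gamma+1}$ for constant fields $\partial$;
\item[(2)] $F_k\subset\fB_k$ for $k\ge0$;
\item[(3)] $\len P/\fB_{\gamma_*}\ge p^Np_g$.
\end{itemize}
Moreover, $\fm^{c_0+1}\delta\subset\fa_0^{[p]}$ for some $c_0$ independent of $p$.
\end{lemma}

\begin{proof}
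Use linear coordinates $x_1=\ell,x_2,\dots,x_N$. Every element of $S$ can be written uniquely as $\sum x^ch_c^p$, with $c\in\{0,\dots,p-1\}^N$. Let $\mathfrak b_m$ be the set of elements with $h_c\in\fa_{\lceil(m-|c|)/p\rceil}$ for all $c$. It contains the $f_i^p$. Checking term by term, we see that it is an ideal and that
$$
\fm\mathfrak b_m\subset\mathfrak b_{m+1},\qquad\mathfrak b_{m+1}:\ell=\mathfrak b_m,\qquad\partial\mathfrak b_m\subset\mathfrak b_{m-1}.
$$

For an exceptional prime divisor $\Gamma$ and a top form $\omega$, put $a_\Gamma(\omega)=\ord_\Gamma\omega+1$. Choose $c_0\ge0$ with $a_\Gamma(\omega_0)\ge-c_0\ord_\Gamma Z$ for all $\Gamma$. Let $h$ be a monomial of degree $e$, and write $h\delta=\sum x^ch_c^p$. By adjunction, $h_c\omega_0$ is, up to a constant, the image of $h\prod x_i^{p-1-c_i}\,\omega_0$ under the Cartier operator $\mathcal C$ of $X\setminus0$. Since $a_\Gamma(\mathcal C\omega)\ge a_\Gamma(\omega)/p$, we get
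$$
a_\Gamma(h_c\omega_0)\ge\frac{e+N(p-1)-|c|-c_0}{p}\,\ord_\Gamma Z .
$$
For $e=c_0+1$ this proves the last assertion. For $e=0$ it shows that $\delta\in\mathfrak b_{m_0}$, where $m_0=(N-1)p-N-c_0$. Let $\fB_\gamma$ be the image of $\mathfrak b_{m_0-\gamma}$ in $P$. Then (1) and (2) hold.

Put $m_1=(N-1)(p-1)/2$ and $\gamma_*=m_0-m_1$. The sum $|c|$ is equidistributed modulo $p$, so the mean of $\lceil(m_1-|c|)/p\rceil$ is zero. Convexity of $\len S/\fa_j$ gives (3).
\end{proof}

\subsection{A bound for the geometric genus}

Put $\sigma=\lfloor dp/10\rfloor$, and define
$$
U_j=\gr_j\fB_{j+\sigma},\qquad L_k=\len P_k/(P_k\cap\fB_{k+\sigma}).
$$
By Lemma \ref{levels}, $U=\bigoplus U_j$ is an $\cR$-submodule of $T$ containing $\cJ$. The kernel and cokernel of $\ell$ on a module of finite length have the same length. Therefore
\begin{equation}\label{rec}
L_{k+1}=L_k-h_k+\len T_{k+1}/U_{k+1},\qquad h_k=\len\frac{P_k}{(P_k\cap\fB_{k+\sigma})+\ell P_k}.
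\end{equation}
Since $h_k\le\sum_{j\le k}\len\bar T_j/\bar\cJ_j$, summation gives
\begin{equation}\label{partial}
\sum_{j\le k}\len T_j/U_j\le L_k+\sum_{j\le k}(k-j)\len\bar T_j/\bar\cJ_j .
\end{equation}

\begin{prop}\label{genus}
We have
$$
p_g\le\int_0^r\beta_U\varphi_r\,du+(5/6)^dM_dE_1+o(1).
$$
\end{prop}

\begin{proof}
Put $k_*=\gamma_*-\sigma$, $Y=\gr\bar\fB_{\gamma_*}$ and $b_j=\len\bar T_j/Y_j$. For $k<k_*$ we have $\fB_{k+\sigma}\subset\fB_{\gamma_*}$, so $h_k\ge\sum_{j\le k}b_j$. For $k\ge k_*$ we have
$$
\len\bar P/\bar\fB_{k+\sigma}-h_k\le\len\bar P/(\bar\fB_{k+\sigma}+\bar P_k)\le\sum_{j>k}b_j .
$$
By Lemma \ref{levels}(1), for large $m$,
$$
\len P/\fB_{\gamma_*}=L_m+\sum_{k_*\le k<m}\len\bar P/\bar\fB_{k+\sigma}.
$$
Combine these with (\ref{rec}) and Lemma \ref{levels}(3). The result is
$$
p^Np_g\le\len T/U+\sum_j(j-k_*)b_j .
$$
Put $u_0=\lim k_*/p=r/2+2d/5$. It remains to bound $\int(u-u_0)\beta_Y\varphi_r\,du$, and we may assume $u_0<r$.

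The module $\bar\fB_{\gamma_*}$ contains $\delta$, and it is stable under $z_i\partial$ whenever $\partial\ell=0$. So Theorem \ref{growth} applies to $Y$ and the algebra $\bigoplus\fm^m\cR^\circ_m$. Put $\Lambda=2E_1^{1/d}$ and
$$
x(u)=\max\big(0,\ \beta_Y(u_0)^{1/d}+\Lambda(u-u_0)\big).
$$
By Lemma \ref{order}, we have $(u-u_0)\beta_Y(u)\le(u-u_0)x(u)^d+o(1)$ on both sides of $u_0$.

Let $t$ be uniform in the cube, $x=x(|t|)$ and $\tau=\sum t_i(1-t_i)/2$. Integration by parts in each $t_i$ and Young's inequality give
$$
\E\,(|t|-r/2)x^d\le\E\,d\Lambda\tau x^{d-1}\le\frac{2d}5\,\E\,x^d+\frac25\,\E\Big(\frac52\Lambda\tau\Big)^d .
$$
Thus $\E(|t|-u_0)x^d\le5^dE_1\,\E\tau^d$. Finally, for all $k\ge0$,
$$
\E\big(3t_i(1-t_i)\big)^k=\frac{3^k}{(k+1)\binom{2k+1}k}\le\frac1{k+1}=\E\,t_i^k .
$$
Hence $\E(6\tau)^d\le M_d$, which completes the proof.
\end{proof}

\section{Proof of the corrected Durfee inequality}

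Assume that $e_1\ge Ke_2$. By (\ref{polar}) and Lemma \ref{colon},
\begin{equation}\label{hyp}
E_2\le\frac NK\,E_1,\qquad\frac{e_1}{e_0}\le\frac2K .
\end{equation}
Theorem \ref{growth} gives $\beta_U(u)\le E_0u^n+o(1)$. We need to improve this at one point.

\begin{prop}\label{gain}
For $p\gg0$ there is $u_1\in(0,r/4]$, possibly depending on $p$, such that
$$
\beta_U(u_1)\le E_0u_1^n-\frac{4r}N\,E_1u_1^d .
$$
\end{prop}

Fix $\varepsilon=10^{-11}$ and $\eta=\varepsilon/4$. The proof has two cases, according to the size of $\beta_{\bar\cJ}(r/4)$.

\subsection{Small colength on the hyperplane}

Suppose that $\beta_{\bar\cJ}(r/4)\le(1-\eta)E_1(r/4)^d$. Put $\kappa=40/(\eta N)$. For $s=\lfloor\kappa j\rfloor$ we have
$$
\len T_j/\cJ_j\le\len T_j/(\cJ_j:\ell^s)+s\len\bar T_j/\bar\cJ_j .
$$
Apply Theorem \ref{growth} to the algebra of Lemma \ref{colon}. At $u_1=r/4$ we obtain
$$
\beta_U(u_1)\le\beta_\cJ(u_1)\le u_1^n\Big(E_0-\kappa\eta E_1+\frac{\kappa^2}2E_2\Big)+o(1).
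$$
Since $K\ge40/\eta^2$, inequality (\ref{hyp}) gives $\kappa E_2\le\eta E_1$. So the right side is at most $E_0u_1^n-(5r/N)E_1u_1^d+o(1)$. This proves Proposition \ref{gain} in the first case.

\subsection{Large colength on the hyperplane}

Suppose that $\beta_{\bar\cJ}(r/4)>(1-\eta)E_1(r/4)^d$. Put
$$
u_*=\varepsilon r,\qquad D=\frac{4u_*}N,\qquad q=\Big\lfloor\frac d{200}\Big\rfloor,
$$
$$
k=\lfloor u_*p\rfloor,\qquad g=\Big\lfloor\frac{Dp}q\Big\rfloor,\qquad s=\Big\lfloor\frac{20rp}N\Big\rfloor .
$$
Note that $qs\le\sigma$ and $3g+r\le p$. Let $\Theta_j=\gr_j\bar F_{j+g}\supset\bar\cJ_j$.

\begin{lemma}\label{theta}
For $u_*/2\le u\le u_*$, we have $\beta_\Theta(u)\ge\frac12E_1u^d-o(1)$.
\end{lemma}

\begin{proof}
Take the algebra $\cA$ of Proposition \ref{factor} with
$$
\alpha=\frac{10D}{qr}\le\frac{16000\,\varepsilon}{Nd}.
$$
Then
$$
\alpha N+54(rd\alpha)^2\le\frac{16000\,\varepsilon}d+1.4\cdot10^{10}\varepsilon^2\le\frac\varepsilon2,
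$$
so $E(\cA)\le(1+\varepsilon/2)E_1$.

If $m\ge pr/10$ and $b\ge\alpha m$, then $b\ge g$. Lemma \ref{gap} and the inclusion $\fj_0^3\subset\fd$ give $\fj_0^{3b}\Theta_j\subset\fd^b\bar\cJ_j$. Hence
$$
\Theta_j\,\cA^{(p)}_m\subset\bar\cJ_{j+m}\qquad(m\ge pr/10).
$$
We may therefore apply Theorem \ref{growth} from $u$ to $r/4$. Up to $o(1)$, it gives
$$
\Big(\frac{\beta_\Theta(u)}{E_1}\Big)^{1/d}\ge\frac r4\Big(1-\frac{2\eta}d\Big)-\Big(\frac r4-u\Big)\Big(1+\frac\varepsilon{2d}\Big)\ge u-\frac{\varepsilon r}{4d}\ge u\Big(1-\frac1{2d}\Big).
$$
Take $d$-th powers.
\end{proof}

\begin{lemma}\label{weight}
Consider the probability measure on $[0,u_*]$ proportional to $u^d\varphi_r(u)\,du$. Then $u_*-u$ has mean at most $D$, and $[u_*-D,u_*]$ has measure at least $3/5$.
\end{lemma}

\begin{proof}
It suffices to show that the logarithmic derivative of $u^d\varphi_r$ is at least $1/D$ on $(0,u_*)$. Indeed, $u_*-u$ is then stochastically smaller than an exponential variable of mean $D$.

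If $u_*\le1$, the density is a multiple of $u^{N-2}$, and the claim is clear. Otherwise $r>1/\varepsilon$. The log-concave function $e^{-u/(4\varepsilon)}\varphi_r(u)$ is proportional to the density of a sum of $r$ independent truncated exponential variables. This sum has mean at least $3\varepsilon r$ and variance at most $32\varepsilon^2r$. The mode of a unimodal law lies within $\sqrt3$ standard deviations of its mean \cite{JR}, so here the mode exceeds $u_*$. Thus $\varphi_r'/\varphi_r\ge r/(4u_*)$ on $(0,u_*)$. The factor $u^d$ contributes at least $d/u_*$, and the claim follows.
\end{proof}

We now cut the top of $P_k$ into $q$ pieces. Put $k_i=k-ig$ and
$$
W=P_k/F_k,\qquad W_i=P_{k_i}/(F_{k_i}+P_{k_{i+1}})\qquad(0\le i<q).
$$
The images of the $P_{k_i}$ filter $W$, and the graded pieces are quotients of the $W_i$. For an exact sequence $0\to M'\to M\to M''\to0$ of modules of finite length, one has
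$$
\len\ell^{a+b}M\le\len\ell^aM'+\len\ell^bM'' .
$$
By Lemma \ref{levels}, $L_k\le\len\ell^\sigma W$. Since $qs\le\sigma$, it follows that
$$
L_k\le\sum_{j\le k_q}\len T_j/\cJ_j+\sum_{i<q}\len\ell^sW_i\le\sum_{j\le k}\len T_j/\cJ_j-\sum_{i<q}\len W_i/\ell^sW_i .
$$
Each $W_i$ is defined over the field of coefficients of $f$. So Lemma \ref{pencil} applies, and gives
$$
\len W_i/\ell^sW_i\ge\sum_{k_{i+1}<j\le k_i}\Big(s\len\frac{\bar T_j}{\Theta_j}-\frac{s^2}2\len\frac{T_j}{\cJ_j+(z_1,z_2)T_j}\Big).
$$

Insert these bounds in (\ref{partial}) and divide by $p^N$. We use Theorem \ref{growth} for the images of $\cR$ over $R_0$, $R_1$ and $R_2$, and Lemma \ref{theta} for $\Theta$. With $s_0=20r/N$, this yields
\begin{eqnarray*}
\int_0^{u_*}\beta_U\varphi_r\,du&\le&\int_0^{u_*}\big(E_0u^n+(u_*-u)E_1u^d\big)\varphi_r\,du\\
&&-\int_{u_*-D}^{u_*}\Big(\frac{s_0}2E_1u^d-\frac{s_0^2}2E_2u^{d-1}\Big)\varphi_r\,du+o(1).
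\end{eqnarray*}
In the last integral $u\ge u_*/2$, so (\ref{hyp}) gives
$$
\frac{s_0E_2}{2uE_1}\le\frac{20}{\varepsilon K}\le\frac1{10}.
$$
The expression in parentheses is therefore at least $\frac25s_0E_1u^d$. By Lemma \ref{weight},
$$
\int_0^{u_*}(\beta_U-E_0u^n)\varphi_r\,du\le-\Big(\frac6{25}s_0-D\Big)E_1\int_0^{u_*}u^d\varphi_r\,du+o(1).
$$
Since $\frac6{25}s_0-D=(4.8-4\varepsilon)r/N>4r/N$, a suitable $u_1\in(0,u_*]$ exists for $p\gg0$. This completes the proof of Proposition \ref{gain}.

\subsection{Proof of Theorem \ref{main}}

Proposition \ref{gain} implies
$$
\beta_U(u_1)^{1/n}\le E_0^{1/n}\Big(u_1-\frac{4rE_1}{nNE_0}\Big).
$$
Since $U$ is an $\cR$-module, Theorem \ref{growth} gives the same inequality, up to $o(1)$, at every $u\in[u_1,r)$. By (\ref{polar}), $E_1/E_0=(N-1)e_1/e_0$. Using (\ref{hyp}), we get for $r/4\le u<r$
$$
\beta_U(u)\le E_0u^n\exp\Big(-\frac{4(N-1)}N\,\frac{e_1}{e_0}\Big)+o(1)\le E_0u^n\Big(1-\frac{2e_1}{e_0}\Big)+o(1).
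$$
For $u<r/4$ we use $\beta_U(u)\le E_0u^n+o(1)$. This range contributes at most $(r/4)^n\le2^{-n}M_n$ to $M_n$.

For the error term of Proposition \ref{genus}, note that $M_n\ge\frac r2M_d$ and $N-1\le nr$. Hence $M_dE_1\le2nM_nE_0\,e_1/e_0$. Let $p\to\infty$ in Proposition \ref{genus} and use (\ref{const}). We obtain
$$
C_{n,r}\,p_g\le e_0-2(1-2^{-n})e_1+2n(5/6)^de_1<e_0-e_1=\mu-\mu_2\le\mu .
$$
This proves Theorem \ref{main}.

\subsection{Proof of Theorem \ref{durfee} and Corollary \ref{uncond}}

If $r\ge Kn$, apply Lemma \ref{order} with $\nu=2$. If all $f_i\in\fm^{K+1}$, apply it with $\nu=K+1$. In both cases $e_1\ge Ke_2$, so Theorem \ref{durfee} follows from Theorem \ref{main}.

For Corollary \ref{uncond}, we may assume $e_1<Ke_2$. The image of $\fa_0^{[p]}$ in $P$ has colength $p^Np_g$ and is stable under vector fields. So its associated graded module is an $\cR$-submodule of $T$. By Lemma \ref{levels}, it contains $\fm^{c_0+1}$ in degree zero. Theorem \ref{growth} with $u'=0$ gives $p_g\le M_nE_0$. By (\ref{const}),
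$$
C_{n,r}\,p_g\le\mu+\mu_1\le\mu+e_1<\mu+K(\mu_2+\mu_3).
$$

\end{document}
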